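\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\he}{\hat\eta}
\newcommand{\tY}{\widetilde Y}

\begin{document}

\title{Hilbert series and higher Futaki invariants of Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a toric Fano manifold, the integral invariants which obstruct asymptotic Chow semistability span the same space as the derivatives of the Laurent coefficients of the Hilbert series. We determine the relation between the two on every compact Sasaki manifold, regular or not. The derivatives of the coefficients of nonpositive degree give the invariants one by one. The whole series can span more, and closed Reeb orbits account exactly for the excess. We also show that the largest dimension of the span on toric Fano $m$-folds is $\lceil m/2\rceil$ for every $m\ge2$, and we find the sharp bound for Sasaki--Einstein manifolds.
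\end{abstract}

\maketitle

\section{Introduction}

Let $(M,L)$ be a polarized manifold of dimension $m$. Mabuchi \cite{Mab} found an obstruction to its asymptotic Chow semistability, and Futaki \cite{Fut04} expressed it by Lie algebra characters $\cF_{\Td^1},\dots,\cF_{\Td^m}$ attached to the Todd polynomials. The first of these is the classical Futaki invariant. For a toric Fano manifold, Futaki, Ono and Sano \cite[Theorem 3.2]{FOS} proved that, on the Lie algebra of the torus, these characters span the same space as the derivatives of the Laurent coefficients of the Hilbert series with respect to the Reeb field. They also defined the characters on Sasaki manifolds, and left open how they are related to the Hilbert series when the Reeb field is irregular \cite[Section 7]{FOS}. We answer this question.

Let $S$ be a compact connected Sasaki manifold of dimension $2m+1\ge3$, with contact form $\eta$ and Reeb field $\xi$. Let $T$ be a compact torus of automorphisms whose Lie algebra $\ft$ contains $\xi$. Put $\he=\eta/2\pi$ and $\omega=d\he$. Let $\nabla$ be the transverse Levi-Civita connection on the holomorphic normal bundle $\nu$ of the Reeb foliation, and let $\Theta$ be its curvature. For $X\in\ft$ put
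\begin{equation}\label{K}
L(X)=\nabla_X-L_X,\qquad K(X)=\frac i{2\pi}\Theta-iL(X).
\end{equation}
Let $\bar u(X)$ be the mean value of $\eta(X)$ on $S$, and put $u_X=\eta(X)-\bar u(X)$. For $1\le p\le m+1$ define
\begin{equation}\label{F}
\cF_{\Td^p}(X)=-\int_S\he\wedge\Td^p(K(X))\wedge(\omega-u_X)^{m+1-p}.
\end{equation}
Only the part of the integrand which is linear in $X$ has the right degree. Up to a nonzero constant factor, \eqref{F} is the invariant of \cite[Section 7]{FOS}. It vanishes on $\xi$, so it is determined by its restriction to $\ft_0=\ker\bar u$.

Let $C(b)$, $b\in\ft$, be the index character of the cone over $S$. It differs from the Hilbert series by a finite sum, which is zero in the toric case (see section 2). Write $C(tb)=\sum_jC_j(b)t^j$, and let $dC_j$ be the differential of $C_j$ at $\xi$.

For regular $S$ the invariants are understood through the Hilbert and weight polynomials, by work of Della Vedova and Zuddas \cite{DVZ}; see also \cite{Ono,Fut12,JR}. For a general Reeb field, the results known to us on $dC_j$ concern the two leading coefficients and the case $p=1$. They are due to Martelli, Sparks and Yau \cite{MSY}, Futaki, Ono and Wang \cite{FOW}, Collins and Sz\'ekelyhidi \cite{CS}, and Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite{BHLT}.

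Our main results are Theorems \ref{main1} and \ref{main2}. The first says that on every $S$
\[
dC_{p-m-1}(X)=-\cF_{\Td^p}(X)\qquad(X\in\ft_0,\ 1\le p\le m+1).
\]
The theorem of \cite{FOS} concerns all the Laurent coefficients, and in that form it does not extend: it fails on weighted spheres for every $m\ge3$. Theorem \ref{main2} gives the correct statement. Each period $\tau$ of a closed Reeb orbit defines invariants $\cF_{\tau,q}$, which are integrals over the fixed set of the time $\tau$ flow; for $\tau=0$ they are the invariants \eqref{F}. On every $S$, the span of all the $dC_j$ on $\ft_0$ is the span of all the $\cF_{\tau,q}$. For regular $S$ the nonzero periods add nothing, and the theorem of \cite{FOS} follows.

The application made in \cite{FOS} was to the dimension $\rho$ of the span of $\cF_{\Td^1},\dots,\cF_{\Td^m}$. It is shown there that the largest value of $\rho$ on toric Fano threefolds is $2$. In Theorem \ref{main3} we find the largest value for every $m\ge2$. It is $\lceil m/2\rceil$ on toric Fano $m$-folds, and no Fano $m$-fold exceeds this. It is $\lfloor m/2\rfloor$ on Sasaki--Einstein manifolds, and $\lfloor m/2\rfloor+1$ on Sasaki manifolds whose basic first Chern class is a positive multiple of $[\omega]$. The upper bounds come from a symmetry of the kind known for Hilbert series of Gorenstein rings \cite{HHS}. The work lies in showing that they are attained.

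Our method is localization on a resolution of the cone, which was used for the leading coefficients in \cite{MSY,BHL}. The integrals over $S$ that result are meromorphic counterparts of those in Fitzpatrick's formula \cite{Fit} for the distributional index of $\bar\partial_b$. The formula for the polar coefficients themselves, Theorem \ref{main1}(a), is closely related to that work and to the Szeg\H o kernel coefficients computed by Palmieri and Shen \cite{PS}.

As in \cite{FOS}, we treat the invariants only on the Lie algebra of a torus. We also leave open the largest value of $\rho$ on K\"ahler--Einstein Fano manifolds. Our proof bounds it by $\lceil m/2\rceil-1$, and it can be positive by \cite{OSY}.

In section 2 we express the singular part of $C$ as an integral over $S$. Section 3 contains the two main theorems. In section 4 we prove the upper bounds for $\rho$, and in section 5 we construct the examples which attain them.

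\section{The Hilbert series of a Sasaki manifold}

The cone over $S$, together with its vertex $o$, is a normal affine variety $Y$ on which the complexification of $T$ acts algebraically; see \cite[Section 2]{CS}. Its coordinate ring is $R=\bigoplus_\alpha R_\alpha$, where $Xf=i\alpha(X)f$ for $f\in R_\alpha$. We have $R_0=\bC$, and $\alpha(\xi)>0$ for all other weights. Fix homogeneous generators of $R$, of nonzero weights $\alpha_1,\dots,\alpha_N$. Let $\Gamma\ni\xi$ be the open cone of those $b\in\ft$ for which $\eta(b)>0$ on $S$ and all $\alpha_i(b)>0$.

Choose an equivariant projective resolution $\tY\to Y$ which is an isomorphism away from $o$ \cite{Kol}. The \emph{index character} is
\[
C(b)=\sum_q(-1)^q\sum_\alpha\dim H^q(\tY,\cO)_\alpha\,e^{-\alpha(b)},\qquad b\in\Gamma.
\]
The term $q=0$ is the Hilbert series of $R$. The other terms form a finite sum which is independent of $\tY$. This sum is zero if $o$ is a rational singularity, in particular if $S$ is toric. If $S$ is the circle bundle of $L^{-1}\to M$, then $C$ is the sum of the Lefschetz numbers of $L^k$, $k\ge0$.

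Since the cohomology groups are finitely generated over $R$, we have
\begin{equation}\label{rat}
C=\Phi/\Psi,\qquad \Psi=\prod_{i=1}^N(1-e^{-\alpha_i}),\qquad \Phi=\sum_\beta c_\beta e^{-\beta},
\end{equation}
where the last sum is finite and $c_\beta\neq0$. So $C$ is meromorphic on $\ft\otimes\bC$, and $C_j$ is smooth on $\Gamma$ and homogeneous of degree $j$. For $X\in\ft$ put
\begin{equation}\label{G}
G_X(t)=\frac d{ds}\Big|_{s=0}C(t\xi+sX),\qquad\text{so that}\qquad tG_X(t)=\sum_jdC_j(X)\,t^j.
\end{equation}
This function is meromorphic on $\bC$, and its poles lie on the imaginary axis.

We use equivariant differential forms \cite[Chapter 7]{BGV} with the differential $D_b=d-2\pi\iota_b$. Thus $D_b\he=\omega-\eta(b)$. For an equivariant complex vector bundle $E$ with an invariant connection, define $K_E(b)$ as in \eqref{K}. Invariant polynomials in $K_E(b)$ are $D_b$-closed. The components $Z$ of the fixed set of $T$ in $\tY$ lie over $o$, so they are projective manifolds. The normal bundle of $Z$ splits as $N_Z=\bigoplus N_\alpha$, where $N_\alpha^*$ is spanned by differentials of functions of weight $\alpha$. On $N_\alpha$ we have $K(b)=K(0)+\alpha(b)$.

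\begin{lemma}\label{lef}
As meromorphic functions of $b$,
\[
C(b)=\sum_Z\int_Z\frac{\Td(Z)}{\det\bigl(1-e^{-K_{N_Z}(b)}\bigr)}.
\]
\end{lemma}

\begin{proof}
Let $F$ be the fraction field of the representation ring of $T$. The cohomology groups of an equivariant coherent sheaf on $\tY$ are finitely generated over $R$. The alternating sum of their Hilbert series therefore defines an $F$-linear map from the equivariant $K$-group of $\tY$, tensored with $F$, to $F$. In that group the localization theorem \cite{Tho} gives $[\cO]=\sum_Z i_{Z*}\bigl(\lambda_{-1}(N_Z^*)^{-1}\bigr)$. Apply the map, and use the Riemann--Roch theorem on each $Z$.
\end{proof}

For $\tau\in\bR$ let $g=\exp(\tau\xi)$. Over the fixed set of $g$, an equivariant bundle $E$ splits into eigenbundles $E_\zeta$ of $g$. Put
\[
\Td_\tau(E;b)=\Td(K_{E_1}(b))\prod_{\zeta\ne1}\det\bigl(1-\zeta e^{-K_{E_\zeta}(b)}\bigr)^{-1}.
\]
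This form is $D_b$-closed, and it is holomorphic in $b$ near $0$. Let $S^\tau$ be the fixed set of $g$ in $S$. It is a disjoint union of Sasaki submanifolds, each oriented by its contact form. It is empty unless $\tau$ is zero or a period of a closed Reeb orbit. On $S^\tau$ we write $\Td_\tau(b)=\Td_\tau(\nu;b)$. Since $\nabla_\xi=L_\xi$ on $\nu$, we have
\begin{equation}\label{basic}
\Td_\tau(t\xi+b)=\Td_\tau(b).
\end{equation}

\begin{proposition}\label{link}
For each $\tau\in\bR$ there is a holomorphic function $h_\tau$ near $0\in\ft\otimes\bC$ such that, for all small $b\in\Gamma$,
\[
C(b-i\tau\xi)=\int_{S^\tau}\frac{\he\wedge\Td_\tau(b)}{\eta(b)-\omega}+h_\tau(b).
\]
\end{proposition}

\begin{proof}
Let $B\subset\tY$ be the compact region bounded by $S$. The fixed set $B^\tau$ of $g$ in $B$ is a compact complex manifold with boundary $S^\tau$, and it contains every $Z$. Along $S$, the holomorphic tangent bundle $T'\tY$ is the sum of $\nu$ and the equivariantly trivial line bundle spanned by $\xi^{1,0}$. Give it the sum of $\nabla$ and the trivial connection, and extend this to an invariant connection over $B$. The form $\sigma=\Td_\tau(T'\tY;b)$ on $B^\tau$ then restricts to $\Td_\tau(b)$ on $S^\tau$. Put $h_\tau(b)=\int_{B^\tau}\sigma$.

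By continuity we may assume that the zeros of $b$ in $B$ are the fixed points of $T$. Choose an invariant $1$-form $\vartheta$ on $B$ which restricts to $\he$ on $S$, is the metric dual of $b$ near the zeros of $b$, and satisfies $\vartheta(b)>0$ elsewhere. Away from the zeros, $\sigma=D_b(\vartheta\wedge\sigma/D_b\vartheta)$. Apply Stokes' theorem to $B^\tau$ with small tubes around the $Z$ removed. As the tubes shrink, their boundaries give the usual terms of the localization formula \cite[Theorem 7.13]{BGV}. Hence
\[
\int_{B^\tau}\sigma=\int_{S^\tau}\frac{\he\wedge\sigma}{\omega-\eta(b)}+\sum_Z\int_Z\frac{\sigma}{\det K_{N'_Z}(b)},
\]
where $N'_Z$ is the normal bundle of $Z$ in $B^\tau$. Now $g$ acts on $N_\alpha$ by $e^{i\tau\alpha(\xi)}$, and $N'_Z$ is the sum of the $N_\alpha$ on which it acts trivially. So the last integrand equals $\Td(Z)\det(1-e^{-K_{N_Z}(b-i\tau\xi)})^{-1}$. By Lemma \ref{lef} the sum over $Z$ is $C(b-i\tau\xi)$.
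\end{proof}

\section{The derivatives of the Laurent coefficients}

For $\tau\in\bR$ and $0\le q\le m+1$ define
\[
\cF_{\tau,q}(X)=-\frac d{ds}\Big|_{s=0}\int_{S^\tau}\he\wedge\Td_\tau(sX)\wedge(\omega-su_X)^q.
\]
Counting degrees gives $\cF_{0,q}=\cF_{\Td^{m+1-q}}$ for $q\le m$, and $\cF_{0,m+1}=0$ because $u_X$ has mean zero.

Take $b=t\xi+sX$ in Proposition \ref{link}, with $t>0$ small and $|s|$ much smaller than $t$. By \eqref{basic},
\begin{equation}\label{exp}
\begin{split}
C((t-i\tau)\xi+sX)={}&\sum_{q\ge0}t^{-q-1}\int_{S^\tau}\he\wedge\Td_\tau(sX)\wedge(\omega-s\eta(X))^q\\
&+h_\tau(t\xi+sX).
\end{split}
\end{equation}
When we differentiate at $s=0$, the terms with $q>m+1$ vanish for reasons of degree. So for $X\in\ft_0$
\begin{equation}\label{polar}
G_X(t-i\tau)=-\sum_{q=0}^{m+1}\cF_{\tau,q}(X)\,t^{-q-1}+(\text{holomorphic at }t=0).
\end{equation}

\begin{theorem}\label{main1}
Let $S$ be a compact Sasaki manifold of dimension $2m+1$.
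\begin{enumerate}
\item[(a)] $C_j=0$ for $j<-m-1$, and for $0\le p\le m$
\[
C_{p-m-1}(\xi)=\int_S\he\wedge\Td^p\Bigl(\frac i{2\pi}\Theta\Bigr)\wedge\omega^{m-p}.
\]
\item[(b)] Put $V=C_{-m-1}$. Then $dV=-(m+1)V(\xi)\bar u$. For $X\in\ft_0=\ker dV$ and $1\le p\le m+1$,
\[
dC_{p-m-1}(X)=-\cF_{\Td^p}(X).
\]
\end{enumerate}
The same statements hold with the Hilbert series of $R$ in place of $C$.
\end{theorem}

\begin{proof}
Proposition \ref{link} with $\tau=0$ shows that $C(tb)=O(t^{-m-1})$ for $b\in\Gamma$. The formula in (a) is \eqref{exp} with $\tau=s=0$. The formula for $dV$ is the term $q=m+1$ in the derivative of \eqref{exp}. Comparing \eqref{polar} with \eqref{G} gives $dC_{-q}(X)=-\cF_{0,q}(X)$ for $0\le q\le m$, which is (b). Finally, adding an entire function to $C$ leaves $C_j$ unchanged for $j<0$ and changes $C_0$ by a constant.
\end{proof}

\begin{remark}
In \cite[Section 7]{FOS} it is computed that $dC_{-1}$ is nonzero at the volume minimizing Reeb field, along the normalized variations, for the circle bundle over $\bC P^2\#\overline{\bC P^2}$. Theorem \ref{main1} explains this: $\cF_{\Td^2}\ne0$ on that irregular Sasaki--Einstein manifold.
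\end{remark}

We now turn to the whole Laurent series.

\begin{theorem}\label{main2}
Let $S$ be a compact Sasaki manifold of dimension $2m+1$. On $\ft_0$, the complex linear span of the $dC_j$, $j\in\bZ$, coincides with the span of the $\cF_{\tau,q}$, $\tau\in\bR$, $0\le q\le m+1$. If $S$ is regular, then $dC_0=0$, and this space is spanned by $\cF_{\Td^1},\dots,\cF_{\Td^m}$.
\end{theorem}

\begin{proof}
Extend all the functionals complex linearly, and let $X\in\ft_0\otimes\bC$. By \eqref{G}, all $dC_j(X)$ vanish if and only if $G_X=0$. By \eqref{polar}, all $\cF_{\tau,q}(X)$ vanish if and only if $G_X$ is entire. For the first assertion it is therefore enough to show that $G_X$ is zero if it is entire.

We first claim that
\begin{equation}\label{decay}
G_X(t)\to0\quad\text{as }\operatorname{Re}t\to\pm\infty,\ \text{uniformly in }\operatorname{Im}t.
\end{equation}
Let $b\in\Gamma$ be generic, and let $t\to\pm\infty$ along the real axis. Each factor $\det(1-e^{-K_{N_\alpha}(tb)})^{-1}$ in Lemma \ref{lef} tends to $0$ or $1$, so $C(tb)$ stays bounded. Put $\alpha_*=\sum\alpha_i$. Comparing the dominant terms of $\Phi$ and $\Psi$ in \eqref{rat}, we get $0\le\beta(b)\le\alpha_*(b)$ for every $\beta$ occurring in $\Phi$. This holds on a dense subset of the open set $\Gamma$. Hence $\beta(\xi)>0$ unless $\beta=0$, and $\beta(\xi)<\alpha_*(\xi)$ unless $\beta=\alpha_*$. So at the point $t\xi$, as $\operatorname{Re}t\to+\infty$, the function $\Phi$ stays bounded, $\Psi$ tends to $1$, and the derivatives of both tend to $0$, all uniformly in $\operatorname{Im}t$. As $\operatorname{Re}t\to-\infty$ the same holds for $e^{\alpha_*}\Phi$ and $(-1)^Ne^{\alpha_*}\Psi$. This proves \eqref{decay}.

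Next, $\Psi(t\xi)^2G_X(t)$ is a finite linear combination of exponentials $e^{ct}$ with $c$ real, so it is bounded on vertical strips. Together with \eqref{decay}, this shows that $G_X$ is bounded on $|\operatorname{Re}t|\ge1$. Fix $0<\delta<\pi/(2N)$. For each $i$, the set of $y>0$ such that $y\alpha_i(\xi)$ is within $\delta$ of $2\pi\bZ$ has density $\delta/\pi$. So there are arbitrarily large $y$ outside all $N$ of these sets. For such $y$ we have $|\Psi(t\xi)|\ge\sin^N\delta$ on the lines $\operatorname{Im}t=\pm y$. Thus $G_X$ is bounded, independently of $y$, on the boundary of the rectangle $|\operatorname{Re}t|\le1$, $|\operatorname{Im}t|\le y$. If $G_X$ is entire, it is bounded by the maximum principle. It is then constant, and zero by \eqref{decay}.

Suppose now that $S$ is regular, and let $\tau_0$ be the period of the Reeb flow. Then $\cF_{\tau,q}=\cF_{0,q}$ for $\tau\in\tau_0\bZ$, and $S^\tau$ is empty for all other $\tau$. The function $G_X$ has period $i\tau_0$, and its only possible pole in the strip $|\operatorname{Im}t|\le\tau_0/2$ is $0$. Integrating along the boundary of the strip and using \eqref{decay}, we see that the residue $dC_0(X)=-\cF_{\Td^{m+1}}(X)$ vanishes. Also $dC_0(\xi)=0$ by homogeneity.
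\end{proof}

The vanishing of $\cF_{\Td^{m+1}}$ in the regular case is a result of Futaki and Morita \cite{FM}. We shall see in section 5.1 that it fails in general.

\section{Linear dependence among the invariants}

We say that $S$ is \emph{of Fano type} if its basic first Chern class is $\lambda[\omega]$ with $\lambda>0$. Sasaki--Einstein manifolds are of Fano type, and so is the circle bundle of $K_M$ over a Fano manifold $M$. Let $\rho$ be the dimension of the span of $\cF_{\Td^1},\dots,\cF_{\Td^m}$ in $\ft^*$. By Theorem \ref{main1} it depends only on $Y$, $T$ and the ray through $\xi$.

\begin{theorem}\label{main3}
Let $S$ be of Fano type and of dimension $2m+1$, where $m\ge2$.
\begin{enumerate}
\item[(a)] $\rho\le\lfloor m/2\rfloor+1$.
\item[(b)] If $S$ is regular, then $\rho\le\lceil m/2\rceil$.
\item[(c)] If $S$ is Sasaki--Einstein, then $\rho\le\lfloor m/2\rfloor$.
\end{enumerate}
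For every $m\ge2$, each bound is attained by a toric Sasaki manifold. In {\rm(b)} it is attained by the circle bundle of the canonical bundle of a toric Fano manifold.
\end{theorem}

We prove the inequalities here, after two lemmas. The examples are given in section 5.

\begin{lemma}\label{parity}
There are $\gamma\in\ft^*$ with $\gamma(\xi)=\lambda$, a constant $c$, and smooth functions $A_l$ on $\Gamma$ such that
\[
e^{-t\gamma(b)/2}\,C(tb)=\sum_{0\le2l\le m+1}A_l(b)\,t^{2l-m-1}+c+O(t).
\]
In particular $A_0=V$ and $C_{-m}=\gamma V/2$.
\end{lemma}

\begin{proof}
By assumption $\tr K(0)=d\psi$, where $\psi$ is the sum of $\lambda\he$ and a basic $1$-form. By averaging we may take $\psi$ to be $T$-invariant. Then $\tr K(b)-D_b\psi$ is a $D_b$-closed function, hence a constant $\gamma(b)$. It is linear in $b$, and $\gamma(\xi)=\lambda$. Since $\Td=e^{\tr/2}\hat A$, we have
\[
e^{-\gamma(b)/2}\,\Td(K(b))=e^{D_b\psi/2}\hat A(K(b))=\hat A(K(b))+D_b\Lambda(b),
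\]
with $\Lambda(b)$ invariant and holomorphic near $b=0$. Stokes' theorem gives $\int_S\he\wedge D_b\Lambda/D_b\he=\int_S\Lambda$, which is holomorphic in $b$. So by Proposition \ref{link}, $e^{-\gamma(b)/2}C(b)$ differs by a holomorphic function from
\[
\int_S\frac{\he\wedge\hat A(K(b))}{\eta(b)-\omega}.
\]
The series $\hat A$ is even. Its term of degree $2l$ contributes a function $A_l(b)$ which is homogeneous of degree $2l-m-1$.
\end{proof}

Put $\ft_\gamma=\ker\gamma$. This is the hyperplane along which the derivatives are taken in \cite{FOS}.

\begin{lemma}\label{slice}
For $J\ge-m$, the isomorphism $\ft_\gamma\to\ft_0$ given by $X\mapsto X_0=X-\bar u(X)\xi$ identifies the spans of $\{dC_j\}_{j\le J}$ on the two hyperplanes. On $\ft_\gamma$, the invariant $\cF_{\Td^1}$ is a nonzero multiple of $dV$.
\end{lemma}

\begin{proof}
By homogeneity, $dC_j(X)=dC_j(X_0)+jC_j(\xi)\bar u(X)$. For $X\in\ft_\gamma$ we have
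\[
dC_{-m-1}(X)=-(m+1)V(\xi)\bar u(X),\qquad
dC_{-m}(X_0)=-\tfrac12\lambda V(\xi)\bar u(X),
\]
the second because $C_{-m}=\gamma V/2$. So both spans contain $\bar u$, and they agree modulo $\bar u$. Finally $\cF_{\Td^1}(X)=-dC_{-m}(X_0)$.
\end{proof}

Theorem \ref{main2} and Lemma \ref{slice} together contain \cite[Theorem 3.2]{FOS}. By Theorem \ref{main1} and Lemma \ref{slice},
\begin{equation}\label{rho}
\rho=\dim\operatorname{span}\{dC_j|_{\ft_\gamma} : -m-1\le j\le-1\}.
\end{equation}

\begin{proof}[Proof of the inequalities in Theorem \ref{main3}]
By Lemma \ref{parity}, on $\ft_\gamma$ we have
\begin{equation}\label{rel}
dC_{p-m-1}=\sum_{0\le2l\le p}\frac{(\lambda/2)^{p-2l}}{(p-2l)!}\,dA_l\qquad(0\le p\le m+1).
\end{equation}
So the space in \eqref{rho} is spanned by the $dA_l$ with $0\le2l\le m$. This proves (a), and also (b) for odd $m$. If $S$ is regular and $m$ is even, then $dC_0=0$, and \eqref{rel} with $p=m+1$ is a nontrivial relation among these $dA_l$. This proves (b). If $S$ is Sasaki--Einstein, then $\cF_{\Td^1}$ vanishes, being a multiple of the Sasaki--Futaki invariant \cite{FOW,FOS}. So $dA_0=0$ on $\ft_\gamma$, which proves (c).
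\end{proof}

If $S$ is both regular and Einstein, the two relations are independent. This gives the bound $\lceil m/2\rceil-1$ mentioned in the introduction.

\section{Examples}

\subsection{Weighted spheres}
Let $S=S^{2m+1}$ with the standard action of $T^{m+1}$. Let $\xi=(a_0,\dots,a_m)$, where the $a_i$ are distinct and positive. Then $S$ is of Fano type, $C(b)=\prod(1-e^{-b_i})^{-1}$ and $\gamma(b)=\sum b_i$. For $X\in\ft_\gamma$, logarithmic differentiation gives
\[
\sum_jdC_j(X)\,t^j=-C(t\xi)\sum_{l\ge0}\frac{B_{2l}}{(2l)!}\,t^{2l}\sum_ia_i^{2l-1}X_i.
\]
The Bernoulli numbers $B_{2l}$ are nonzero. Generalized Vandermonde determinants in distinct positive numbers are also nonzero, so any $m+1$ of the vectors $(a_i^e)_i$ with $e=0,-1,1,3,5,\dots$ are linearly independent. Hence, for $J\ge-m$,
\[
\dim\operatorname{span}\{dC_j|_{\ft_\gamma}:j\le J\}=\min\Bigl(m,\ \Bigl\lfloor\frac{J+m+1}2\Bigr\rfloor+1\Bigr).
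\]
Taking $J=-1$ gives $\rho=\lfloor m/2\rfloor+1$, so the bound in Theorem \ref{main3}(a) is attained.

All the $dC_j$ together span a space of dimension $m$, which is larger than $\rho$ for $m\ge3$. So the statement of \cite[Theorem 3.2]{FOS} fails here, whether $\xi$ is quasi-regular or irregular. For odd $m\ge3$, taking $J=0$ shows that $\cF_{\Td^{m+1}}$ is independent of the other invariants. For even $m\ge4$, taking $J=1$ shows that $dC_1$ is not a combination of $\cF_{\Td^1},\dots,\cF_{\Td^{m+1}}$. Thus Theorem \ref{main1}(b) does not extend to the next coefficient.

\subsection{Lattice point sums}
Let $P=\{x\in\bR^m:\langle v_j,x\rangle\ge-1\}$ be a simple polytope with $v_j\in\bZ^m$. Assume that at each vertex the $m$ vectors $(v_j,1)$ of the adjacent facets are part of a basis of $\bZ^{m+1}$. Then the cone over $P\times\{1\}$ is the moment cone of a toric Sasaki manifold of Fano type with Reeb field $\xi=(0,\dots,0,1)$ \cite{Ler,FOW}. If $P$ is the polytope of a toric Fano manifold $M$, this is the circle bundle of $K_M$.

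The interior lattice points of the cone are the translates by $(0,\dots,0,1)$ of all its lattice points. So Stanley reciprocity \cite[Theorem 4.3]{BR} gives $C(-b)=(-1)^{m+1}e^{-b_{m+1}}C(b)$. Hence $\gamma(b)=b_{m+1}$ and $\ft_\gamma=\bR^m$. For $X\in\bR^m$ put
\[
\chi(k)=\#(kP\cap\bZ^m),\qquad w_X(k)=\sum_{x\in kP\cap\bZ^m}\langle x,X\rangle.
\]
These are quasi-polynomials in $k$, and $G_X(t)=-\sum_{k\ge0}w_X(k)e^{-tk}$.

A bar will denote the polynomial obtained from a quasi-polynomial by averaging its periodic coefficients. Let $\zeta$ be a root of unity. At $t=0$ the series $\sum_kk^q\zeta^ke^{-tk}$ has polar part $q!\,t^{-q-1}$ if $\zeta=1$, and no pole otherwise. So the coefficient of $k^q$ in $\bar w_X$ is $-dC_{-q}(X)/q!$. By \eqref{rho},
\begin{equation}\label{rhow}
\rho=\text{the dimension of }\{\bar w_X:X\in\bR^m\}\text{ modulo constants}.
\end{equation}
Suppose that $P$ is a product of polytopes whose quasi-polynomials have pairwise coprime periods. Then averaging commutes with the products that occur, and
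\begin{equation}\label{prod}
\bar\chi=\prod_i\bar\chi^{(i)},\qquad \frac{\bar w_X}{\bar\chi}=\sum_i\frac{\bar w^{(i)}_{X_i}}{\bar\chi^{(i)}}.
\end{equation}

\subsection{Toric Fano manifolds}
For $n\ge2$ let $P_n\subset\bR^n$ be defined by
\[
x_1\le1,\qquad x_2\le1,\qquad x_i\ge-1\ \ (1\le i\le n),\qquad x_{i+1}\le x_i+1\ \ (1\le i<n).
\]
The polygon $P_2$ is the pentagon of $\bC P^2$ blown up at two points. The polytope $P_{n+1}$ fibres over $P_n$ with fibre $[-1,x_n+1]$, an interval of positive length. So $P_n$ is simple, and the normals at each vertex form a block triangular unimodular matrix. Hence $P_n$ is the polytope of a toric Fano $n$-fold.

Let $\chi_n(k)$ be the number of lattice points of $kP_n$. Put $\chi_1=2k+1$, and
\[
\theta=k(k+1),\qquad \psi_d=\frac k{(d+1)!}\prod_{j=1}^d(dk+j)\quad(d\ge1).
\]

\begin{lemma}\label{count}
For $n\ge2$,
\begin{equation}\label{chi}
\chi_n=\frac{(3n+1)\theta+n}{n!}\prod_{j=2}^{n-1}\bigl((n+1)k+j\bigr).
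\end{equation}
For $1\le i\le n-1$ with $i\ne2$, and with $x_0=0$,
\begin{equation}\label{wi}
\sum_{x\in kP_n\cap\bZ^n}(2x_i-x_{i-1}-x_{i+1})=\chi_i\,\psi_{n-i}.
\end{equation}
\end{lemma}

\begin{proof}
Put $N_0=1$, and $N_d(a)=\frac{a+1}{d!}\prod_{j=2}^d(a+dk+j)$ for $d\ge1$. One checks directly that
\begin{equation}\label{rec}
N_d(-1)=0,\qquad N_d(a)-N_d(a-1)=N_{d-1}(a+k)\qquad(d\ge1).
\end{equation}
So for $a\ge0$, $N_d(a)$ counts the integer sequences with $0\le z_1\le a$ and $0\le z_{j+1}\le z_j+k$, of length $d$. This is the count of Stanley and Pitman \cite{SP}.

In the coordinates $y_i=x_i+k$, the polytope $kP_n$ is given by $y_i\ge0$, $y_1,y_2\le2k$ and $y_{i+1}\le y_i+k$. Write $z_+=\max(z,0)$. Fixing $y_2=y$ and summing by parts with \eqref{rec}, we get
\begin{align*}
\chi_n&=\sum_{y=0}^{2k}\bigl(2k+1-(y-k)_+\bigr)N_{n-2}(y+k)\\
&=(2k+1)N_{n-1}(2k)-\sum_{j=1}^kj\bigl(N_{n-1}(k+j)-N_{n-1}(k+j-1)\bigr)\\
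&=(k+1)N_{n-1}(2k)+N_n(k-1).
\end{align*}
This is \eqref{chi}, because $n(k+1)(2k+1)+k((n+1)k+1)=(3n+1)\theta+n$.

Now let $i\ne2$, and put $y_0=k$. When the other coordinates are fixed, $y_i$ runs from $(y_{i+1}-k)_+$ to $y_{i-1}+k$. On this range the mean of $2y_i-y_{i-1}-y_{i+1}$ is $(k-y_{i+1})_+$. If $y_{i+1}<k$, the inequality $y_{i+1}\le y_i+k$ holds automatically, so there are $\chi_i$ choices for $(y_1,\dots,y_i)$. With $d=n-i$, the sum in \eqref{wi} is therefore $\chi_i$ times
\[
\sum_{z=0}^{k-1}(k-z)N_{d-1}(z+k)=\sum_{z=0}^{k-1}N_d(z)=-N_{d+1}(-k-1)=\psi_d.\qedhere
\]
\end{proof}

\begin{lemma}\label{block}
Let $n=3$, or let $n=p-1$ with $p$ an odd prime. Then among the polynomials $w_X$ of $P_n$ there are $\lceil n/2\rceil$ linearly independent ones which are divisible by $\theta$.
\end{lemma}

\begin{proof}
For $n=3$, \eqref{wi} gives $\chi_1\psi_2=\theta(4\theta+1)/3$. Also, for fixed $y_2$ the mean of $2x_1$ is $(y_2-k)_+$, so
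\[
\sum_{x\in kP_3\cap\bZ^3}2x_1=\sum_{j=1}^kj(2k+1-j)(2k+1+j)=\frac{\theta(7\theta+2)}4.
\]
These two polynomials are independent.

Let $n=p-1$. By \eqref{wi}, the polynomials
\[
W_0=\chi_1\psi_{p-2},\qquad W_d=\chi_{p-1-d}\,\psi_d\quad(1\le d\le p-4)
\]
are of the form $w_X$. They are divisible by $\theta$. Their denominators are prime to $p$, so we can reduce them modulo $p$. The reduction of $W_0$ is a nonzero polynomial which vanishes at every point of $\bF_p$.

Consider $W_d$ with $d\geq1$, and put $i=p-1-d$, so that $i+1\equiv-d$. The factor $\psi_d$ vanishes exactly when $dk\in\{0,-1,\dots,-d\}$. The linear factors of $\chi_i$ in \eqref{chi} vanish exactly when $dk\in\{2,\dots,p-2-d\}$. The only points of $\bF_p$ that remain are $k=1/d$ and $k=-1-1/d$. At both of them $\theta=(d+1)/d^2$, and
\[
(3i+1)\theta+i=-\frac{(d+1)^2(d+2)}{d^2}\ne0.
\]
So the function $W_d$ on $\bF_p$ has support exactly $\{1/d,\,-1-1/d\}$.

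The set $\{1/d:1\le d\le p-3\}=\bF_p\setminus\{0,-1,-1/2\}$ is the disjoint union of $(p-3)/2$ pairs $\{c,-1-c\}$. From each pair choose an element $1/d$ with $d\le p-4$. The corresponding $W_d$ have disjoint nonempty supports. Together with $W_0$ they are $(p-1)/2$ polynomials which are independent over $\bF_p$, and hence over $\bR$.
\end{proof}

\begin{proposition}
For every $m\ge2$ there is a toric Fano $m$-fold with $\rho=\lceil m/2\rceil$.
\end{proposition}

\begin{proof}
Every even integer $e\ge0$ is a sum of distinct numbers $p-1$ with $p$ an odd prime. Indeed, if $e>0$, take the largest prime $p$ with $p-1\le e$. Bertrand's postulate gives $e<2(p-1)$, and we apply induction to $e-(p-1)$. So we can write $m=\sum n_i$, where the $n_i$ are distinct and of the form $p-1$, except for one term $3$ when $m$ is odd. Let $P=\prod P_{n_i}$.

The polynomials $\chi_{n_i}$ are pairwise coprime. To see this, note from \eqref{chi} that the real roots of $\chi_{p-1}$ are the numbers $-j/p$ with $2\le j\le p-2$, and that the only real root of $\chi_3$ is $-1/2$. The two remaining roots of $\chi_n$ satisfy $\theta=-n/(3n+1)<-1/4$, so they are not real and they determine $n$.

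For each $i$ let $w^{(i)}$ lie in the span of the polynomials given by Lemma \ref{block}, and suppose that $\sum w^{(i)}/\chi_{n_i}=0$. By coprimality each quotient is a polynomial, and its degree is at most one. It vanishes at $k=0$ and $k=-1$, because $\chi_{n_i}$ is nonzero there. So every $w^{(i)}$ is zero. By \eqref{prod}, $P$ has $\sum\lceil n_i/2\rceil=\lceil m/2\rceil$ independent polynomials $w_X$, all vanishing at $k=0$. So $\rho\ge\lceil m/2\rceil$ by \eqref{rhow}, and the reverse inequality was proved in section 4.
\end{proof}

\subsection{Sasaki--Einstein manifolds}
We use joins \cite{BG} of orbifold Hirzebruch surfaces, of the type which underlies the quasi-regular metrics of \cite{GMSW}. For an integer $s\ge1$ put
\begin{gather*}
a_-=2s+1,\qquad a_+=3s+1,\qquad \mu=a_-^2-a_-a_++a_+^2=7s^2+5s+1,\\
n=3sa_-a_+,\qquad \ell_\pm=\frac1{\mu a_\pm}.
\end{gather*}
Then $n\ell_-<2$ and $n(\ell_-^3+\ell_+^3)=3(\ell_-^2-\ell_+^2)$. The number $\delta_s=n(\ell_--\ell_+)=3s^2/\mu$ lies in $(0,1)$ and is strictly increasing in $s$. Let $Q_s$ be the quadrilateral
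\[
-\ell_-\le x\le\ell_+,\qquad -1\le y\le1+nx.
\]
Its vectors $v_j$ are $(\mu a_-,0)$, $(-\mu a_+,0)$, $(0,1)$ and $(n,-1)$.

Put $\kappa=k+\frac12$ and $U_\pm=\lfloor k\ell_\pm\rfloor+\frac12$. The sums of $1$, $x$ and $x^2$ over the integers $x\in[-k\ell_-,k\ell_+]$ are
\[
U_++U_-,\qquad \frac{U_+^2-U_-^2}2,\qquad \frac{U_+^3+U_-^3}3-\frac{U_++U_-}{12}.
\]
The periodic function $U_\pm-\kappa\ell_\pm$ is distributed symmetrically about $0$, with variance $(1-\ell_\pm^2)/12$. So the three sums have averages
\[
(\ell_++\ell_-)\kappa,\qquad \frac{\ell_+^2-\ell_-^2}2\Bigl(\kappa^2-\frac1{12}\Bigr),\qquad (\ell_+^3+\ell_-^3)\Bigl(\frac{\kappa^3}3-\frac\kappa{12}\Bigr).
\]
Above each $x$ there are $2\kappa+nx$ lattice points of $kQ_s$, and the mean of $y$ over them is $nx/2$. Therefore
\begin{equation}\label{quad}
\begin{gathered}
\bar\chi=\frac{\ell_++\ell_-}2\Bigl((4-\delta_s)\kappa^2+\frac{\delta_s}{12}\Bigr),\\
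\bar w_{(1,0)}=\frac{\ell_+^2-\ell_-^2}6\,\kappa,\qquad \bar w_{(0,1)}=\frac n2\,\bar w_{(1,0)}.
\end{gathered}
\end{equation}

\begin{proposition}
For every $m\ge2$ there is a toric Sasaki--Einstein manifold of dimension $2m+1$ with $\rho=\lfloor m/2\rfloor$.
\end{proposition}

\begin{proof}
Put $r=\lfloor m/2\rfloor$. The quasi-polynomials of $Q_s$ have period $\mu a_-a_+$, which is congruent to $1$ modulo $s$. Choose $s_1<\dots<s_r$ so that each is divisible by the periods belonging to the earlier ones. Then the periods are pairwise coprime. Let $P$ be the product of the $Q_{s_i}$, with one further factor $[-1,1]$ if $m$ is odd.

To check the hypothesis of section 5.2, we show that the vectors $(v_j,1)$ at a vertex are independent modulo every prime $p$. In each $y$-coordinate, and in the coordinate of $[-1,1]$, exactly one of them has a nonzero entry, and that entry is $\pm1$. So these vectors do not occur in a linear relation. Each of the remaining $r$ vectors has an entry $\pm\mu a_\mp$ in its own $x$-coordinate, and $p$ divides at most one of these entries. So at most one vector occurs in the relation, and the last coordinate rules that out.

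The factor $[-1,1]$ has $w_X=0$. By \eqref{prod} and \eqref{quad}, the polynomials $\bar w_X$ of $P$ are exactly
\[
\bar\chi\sum_{i=1}^r\frac{c_i\,\kappa}{(4-\delta_{s_i})\kappa^2+\delta_{s_i}/12},\qquad c_i\in\bR.
\]
The $r$ fractions have distinct poles, so these polynomials form a space of dimension $r$. They all vanish at $\kappa=0$, so $\rho=r$ by \eqref{rhow}. They have degree at most $m-1$, so $dV=0$ on $\ft_\gamma$. By Lemma \ref{slice} the Sasaki--Futaki invariant vanishes on $\ft$. A toric Sasaki manifold of Fano type with this property becomes Sasaki--Einstein after a rescaling of $\xi$ and a $T$-invariant transverse K\"ahler deformation \cite{FOW}. Neither operation changes $\rho$.
\end{proof}

This completes the proof of Theorem \ref{main3}.

\end{document}
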